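\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt} \vspace*{5mm}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\PSCA}{{\rm PSCA}}

\begin{document}

\title{Perfect sequence covering arrays of optimal order\\ for strengths three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiset of permutations of $[n]$ is an {\em $(n,k)$ perfect sequence covering array} of
multiplicity $\lambda$ if any $k$ symbols appear in each of their $k!$ relative orders exactly
$\lambda$ times. Let $g(n,k)$ be the least possible multiplicity. Rank arguments give
$g(n,k)=\Omega(n^{\lfloor k/2 \rfloor})$ for every fixed $k \ge 3$.

We prove by explicit constructions that this is the correct order of magnitude for $k=3$ and $k=4$.
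Specifically, $n/4 \le g(n,3) < n$, which solves a problem of Yuster, and $g(n,4)<n^2$.
We also prove that if permutations may be taken with negative weights, then the number of
permutations needed is $\Theta(n^{\lfloor k/2 \rfloor})$ for every fixed $k \ge 3$.

\vspace*{3mm}
\noindent
{\bf AMS subject classifications:} 05B30, 05B40, 05B15, 05A05\\
{\bf Keywords:} sequence covering array; directed design; rankwise independence; min-wise independence
\end{abstract}

\section{Introduction}

We view a permutation of a finite set as a list of its elements, and say that it {\em covers} each of
its subsequences. Write $S_n$ for the permutations of $[n]=\{1,\ldots,n\}$ and $S_{n,k}$ for the
sequences of length $k$ over $[n]$ with no repeated symbol. For $2 \le k \le n$, a
{\em perfect sequence covering array} $\PSCA(n,k)$ of {\em multiplicity} $\lambda \ge 1$ is a multiset
of elements of $S_n$ that covers every $\kappa \in S_{n,k}$ exactly $\lambda$ times. Such an array has
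$k!\lambda$ members, and $k$ is its {\em strength}. The least possible multiplicity is denoted by
$g(n,k)$. Erasing a symbol does not affect the order of the others, so $g(n,k)$ is non-decreasing in $n$.

If we only ask that each sequence be covered at least once, then for fixed $k$ it suffices to take
$O(\log n)$ permutations \cite{spencer}. Yuster \cite{yuster}, who introduced $g(n,k)$, showed that
perfect covering requires many more. By estimating the rank of an incidence matrix, he proved that
\begin{equation}\label{e:yuster}
g(n,k) \ge \frac{\binom{n}{k/2}-\binom{n}{k/2-1}}{k!}
\end{equation}
whenever $k/2$ is a prime. For strength three he obtained $n/6 \le g(n,3) \le Cn(\log n)^{\log_2 7}$,
with the better upper bound $O(n \log n)$ when $n=3^{2^t}$, and asked for the order of magnitude of $g(n,3)$.

Iurlano \cite{iurlano} observed that perfect sequence covering arrays are equivalent to the
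{\em $k$-rankwise independent} families studied in connection with min-wise hashing \cite{BCFM}.
Through this equivalence, a bound of Itoh, Takei and Tarui \cite{ITT} gives
\begin{equation}\label{e:lower}
g(n,k)=\Omega(n^{\lfloor k/2 \rfloor}) \qquad \mbox{for every fixed } k \ge 3\;,
\end{equation}
and constructions of Tarui, Itoh and Takei \cite{TIT} from finite planes give
$$
g(n,3)=O(n \log^2 n)\;, \qquad g(n,4)=O(n^3\log^6 n)\;.
$$
To our knowledge, these are the best published asymptotic upper bounds for $k=3,4$ that apply to all $n$.
For general $k$, the bound $n^{O(k)}$ follows from the work of Kuperberg, Lovett and Peled \cite{KLP}.
Explicit arrays of size $O(n^{k(k-2)})$ and $n^{O(k)}$ were found by Gentle \cite{gentle} and by Harvey
and Sahami \cite{HS}, respectively. Small parameters were studied by Gentle and Wanless \cite{GW} and
by Na, Jedwab and Li \cite{NJL}. None of these constructions matches (\ref{e:lower}) for any $k \ge 3$.

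Our first result answers Yuster's question, and improves both of his bounds for $k=3$.
\begin{theorem}\label{t:1}
For every $n \ge 3$ we have $n/4 \le g(n,3) < n$. If $n$ is a power of $2$, then $g(n,3) \le n/2$.
\end{theorem}
Our second result shows that (\ref{e:yuster}) is tight up to a constant factor when $k=4$.
The lower bound in its statement is just (\ref{e:yuster}).
\begin{theorem}\label{t:2}
For every $n \ge 4$ we have $n(n-3)/48 \le g(n,4) < n^2$. If $n$ is a power of $2$, then $g(n,4) \le n^2/4$.
\end{theorem}
Both constructions are explicit and are already effective for small $n$. For example, they give
$g(32,3) \le 16$ and $g(16,4) \le 64$, where the bounds in \cite{GW} are $96$ and $5040$.

We do not determine the order of $g(n,k)$ for $k \ge 5$. We do, however, determine it for every $k$
in the following relaxation, which is analogous to the integral designs of Graver and Jurkat \cite{GJ}.
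A {\em signed} $\PSCA(n,k)$ is an assignment of integer weights to $S_n$ such that, for some
$\lambda \ge 1$, the permutations covering any given $\kappa \in S_{n,k}$ have total weight $\lambda$.
Let $s(n,k)$ be the least number of permutations of nonzero weight in a signed $\PSCA(n,k)$.
Clearly $s(n,k) \le k!\,g(n,k)$.
\begin{theorem}\label{t:3}
Let $n \ge k \ge 3$ and $h=\lfloor k/2 \rfloor$. Then
$$
\lfloor n/h \rfloor^h \le s(n,k) \le (2h+1)!\binom{n}{h}\;.
$$
\end{theorem}
Thus, any proof that the exponent in (\ref{e:lower}) can be raised must use the nonnegativity of
the weights, which the rank arguments do not.

Section 2 contains the lower bounds of Theorems \ref{t:1} and \ref{t:3}. The constructions for
Theorems \ref{t:1}, \ref{t:2} and \ref{t:3} are given in Sections 3, 4 and 5, respectively.
Section 6 is devoted to open problems.

\section{Lower bounds}

For strength three we use a second moment argument in place of a rank computation.

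\begin{lemma}\label{l:lower3}
$g(n,3) \ge n/4$ for all $n \ge 3$.
\end{lemma}
\Proof
By monotonicity, it suffices to prove that $g(n,3) \ge (n+1)/4$ for odd $n$. Let $X$ be a $\PSCA(n,3)$
of multiplicity $\lambda$. Fix $\tau \in X$ and let $p$ be its middle symbol. For $y \ne p$, put
$\varepsilon_y(\sigma)=1$ if $y$ comes after $p$ in $\sigma$, and $\varepsilon_y(\sigma)=-1$ otherwise.
Counting over the six orders of a triple, we have for distinct $y,z \ne p$ that
$$
\sum_{\sigma \in X}\varepsilon_y(\sigma)=0\;, \qquad
\sum_{\sigma \in X}\varepsilon_y(\sigma)^2=6\lambda\;, \qquad
\sum_{\sigma \in X}\varepsilon_y(\sigma)\varepsilon_z(\sigma)=2\lambda\;.
$$
Let $f(\sigma)=\sum_{y \ne p}\varepsilon_y(\tau)\varepsilon_y(\sigma)$. The choice of $p$ gives
$\sum_{y \ne p}\varepsilon_y(\tau)=0$. Hence $\sum_{\sigma \in X}f(\sigma)=0$ and
$$
\sum_{\sigma \in X}f(\sigma)^2=4\lambda(n-1)+2\lambda\Big(\sum_{y \ne p}\varepsilon_y(\tau)\Big)^2=4\lambda(n-1)\;.
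$$
As $f(\tau)=n-1$, we obtain
$$
\Big(n-\frac13\Big)^2 \le \sum_{\sigma \in X}\Big(f(\sigma)+\frac23\Big)^2
=4\lambda(n-1)+\frac49\cdot 6\lambda=4\lambda\Big(n-\frac13\Big)\;.
$$
So $4\lambda \ge n-1/3$. Since $4\lambda$ is even and $n$ is odd, $4\lambda \ge n+1$. \qed

The next lemma is the usual rank argument (see \cite{ITT,yuster}). We include a proof to show that it
tolerates negative weights.

\begin{lemma}\label{l:lowers}
If $n \ge k \ge 3$ and $h=\lfloor k/2 \rfloor$, then $s(n,k) \ge \lfloor n/h \rfloor^h$.
\end{lemma}
\Proof
Let $\mu$ be the weight function of a signed $\PSCA(n,k)$, divided by $k!\lambda$. If $f(\sigma)$ depends
only on the relative order of at most $k$ given symbols, then $\sum_\sigma \mu(\sigma)f(\sigma)$ equals
the average of $f$ over $S_n$. Suppose that $f_1,\ldots,f_r$ are linearly independent real functions on
$S_n$ and that every product $f_if_j$ is of this kind. The matrix with entries
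$\sum_\sigma \mu(\sigma)f_i(\sigma)f_j(\sigma)$ is then their Gram matrix, so it has rank $r$.
Each $\sigma$ with $\mu(\sigma) \ne 0$ contributes a summand of rank at most one. Therefore $s(n,k) \ge r$.

For $k=3$, take the constant function $1$ and, for each $y \in [n-1]$, the indicator that $y$ precedes $n$.
These $n$ functions are independent, since any subset of $[n-1]$ can be the set of symbols preceding $n$.

For $k \ge 4$ we have $h \ge 2$. Choose disjoint sets $I_1,\ldots,I_h \subset [n]$ of size
$\lfloor n/h \rfloor$. For each sequence $\kappa=x_1 \cdots x_h$ with $x_i \in I_i$ for all $i$, take the
indicator that $\kappa$ is covered. Consider a permutation that ends with $\kappa$ followed by the elements of
$I_1 \setminus \{x_1\}$. It covers $\kappa$ and no other sequence of this form. So these
$\lfloor n/h \rfloor^h$ indicators are independent. \qed

\section{$g(n,3)$}

The recursions in \cite{TIT,yuster} pass from a perfect array on $q$ symbols to a perfect array on $q^2$
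symbols by means of an affine plane, and they lose a constant factor in each step. We borrow two ideas from
\cite{yuster}: summing over the directions of an affine plane, and listing blocks both forwards and backwards.
The difference is that our intermediate arrays are {\em not} perfect. They have a prescribed error, chosen so
that one can double the number of symbols while only doubling the number of permutations.
The error is removed once, at the end, at the cost of a factor of $3$.

Our symbols are the vectors of $V_m={\mathbb F}_2^m$. The {\em distance} between distinct $x,y \in V_m$ is
the largest index $i$ with $x_i \ne y_i$. Given three distinct vectors, consider the last coordinate in which they
are not all equal. Exactly two of them agree there, and this pair has strictly smaller distance than the
other two pairs. We call it the {\em close pair}. For a sequence $\kappa=xyz$ of three distinct vectors,
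let $\delta(\kappa)$ be the distance of the close pair, so $1 \le \delta(\kappa)<m$. Define
$$
w(\kappa)=
\begin{cases}
(-1/2)^{\delta(\kappa)} & \mbox{if the close pair is $\{x,y\}$ or $\{y,z\}$,}\\
-2\,(-1/2)^{\delta(\kappa)} & \mbox{if the close pair is $\{x,z\}$.}
\end{cases}
$$

Split the coordinates into {\em cells} $\{1,2\},\{3,4\},\ldots$, where the last cell is $\{m\}$ if $m$ is odd.
Let $R$ be the linear map on $V_m$ that applies $(a,b) \mapsto (b,a+b)$ in each cell of size two and leaves a
cell of size one unchanged. We use the same letter for every $m$. In a cell of size two, $R$ permutes the
nonzero vectors cyclically:
$$
(1,0) \mapsto (0,1) \mapsto (1,1) \mapsto (1,0)\;.
$$
In particular, $R^3$ is the identity. We apply $R$ to sequences and permutations symbol by symbol.

\begin{lemma}\label{l:cancel}
If $\kappa$ is a sequence of three distinct vectors of $V_m$, then
$$
w(\kappa)+w(R\kappa)+w(R^2\kappa)=0\;.
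$$
\end{lemma}
\Proof
Call the index of the last cell in which two vectors differ their {\em level}. A pair of distance $d$ has
level $\lceil d/2 \rceil$. Since $R$ acts bijectively in each cell, it preserves levels. Let $j$ be the level
of the close pair of $\kappa$. As $\delta(\kappa)<m$, cell $j$ has size two. The other two pairs have equal
distances, so they have a common level, which is at least $j$.

Suppose first that this common level exceeds $j$. Then the close pair occupies the same two positions in
$\kappa$, $R\kappa$ and $R^2\kappa$. The sum of its two vectors, restricted to cell $j$, takes each of the values
$(1,0),(0,1),(1,1)$ once. So the three values of $\delta$ are $2j-1,2j,2j$ in some order, and the claim follows from
$$
(-1/2)^{2j-1}+2(-1/2)^{2j}=0\;.
$$

Suppose next that all three pairs have level $j$. The three vectors then have distinct restrictions to cell $j$,
so their pairwise sums restrict to $(1,0),(0,1),(1,1)$ in some order. The close pair is the one whose sum
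restricts to $(1,0)$, and its distance is $2j-1$. The same is true in $R\kappa$ and $R^2\kappa$, and each of the
three pairs of positions holds the close pair in exactly one of the three sequences. The sum in question is therefore
$(1+1-2)(-1/2)^{2j-1}=0$. \qed

We now define the intermediate arrays. For $v \in V_{m-1}$ and $a \in {\mathbb F}_2$, let $(a,v) \in V_m$ be
obtained by adding $a$ as a new {\em first} coordinate. If $\sigma$ is a permutation of $V_{m-1}$, let $D_0(\sigma)$
be the permutation of $V_m$ obtained by replacing each symbol $v$ with the two consecutive symbols $(0,v),(1,v)$.
Define $D_1(\sigma)$ in the same way, using the order $(1,v),(0,v)$. Let $A_1$ consist of the two permutations of
$V_1$, and for $m \ge 2$ let
$$
A_m=\{D_0(R\sigma)\,:\,\sigma \in A_{m-1}\} \cup \{D_1(R^2\sigma)\,:\,\sigma \in A_{m-1}\}\;.
$$
All unions are taken as multisets, so $|A_m|=2^m$. We call the two displayed parts the {\em halves} of $A_m$.
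Figure \ref{f:1} shows the first three arrays.

\begin{figure}[ht]
$$
\begin{array}{c||cc||cc}
A_1 & \multicolumn{2}{c||}{A_2} & \multicolumn{2}{c}{A_3}\\
\hline
01 & 0123 & 1032 & 01456723 & 10763254\\
10 & 2301 & 3210 & 67230145 & 32541076\\
   &      &      & 45012367 & 76105432\\
   &      &      & 23674501 & 54327610
\end{array}
$$
\caption{The arrays $A_1,A_2,A_3$, with the two halves side by side. A vector $x$ is written as the integer
$x_1+2x_2+4x_3$. In this notation, $R$ acts on $V_3$ as $(1\,2\,3)(5\,6\,7)$.}
\label{f:1}
\end{figure}

\begin{lemma}\label{l:main}
For every $m \ge 1$ the following hold.
\begin{itemize}
\item[(i)] Each sequence of two distinct vectors of $V_m$ is covered by exactly $2^{m-1}$ members of $A_m$.
\item[(ii)] Each sequence $\kappa$ of three distinct vectors of $V_m$ is covered by exactly
$\frac{2^m}{6}(1-w(\kappa))$ members of $A_m$.
\end{itemize}
\end{lemma}
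\Proof
We use induction on $m$. For $m=1$, (i) is clear and (ii) is vacuous. Let $m \ge 2$ and let $M=2^{m-1}$ be the
size of each half of $A_m$. For $x \in V_m$, let $\bar x \in V_{m-1}$ be $x$ with its first coordinate deleted.

Consider distinct $x,y \in V_m$. If $\bar x \ne \bar y$, then by (i) for $A_{m-1}$ and the fact that $R$ is a
bijection, $xy$ is covered by exactly $M/2$ members of each half. If $\bar x=\bar y$, then $x$ and $y$ are adjacent in
every member of $A_m$, and $xy$ is covered by all members of one half and by no member of the other.
In both cases the total is $M$, proving (i).

For (ii), let $\kappa=xyz$ and suppose first that $\delta(\kappa)=1$. The two vectors of the close pair then have the
same image in $V_{m-1}$, and the third vector has a different image. If the close pair is $\{x,z\}$, then $\kappa$
is never covered, as $x$ and $z$ are always adjacent. This agrees with (ii), since $w(\kappa)=1$.
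If the close pair is $\{x,y\}$, then $xy$ is covered precisely by the members of one half, and $M/2$ of these also
cover $yz$. So $\kappa$ is covered $M/2$ times. This agrees with (ii), since $w(\kappa)=-1/2$ and
$\frac{2M}{6}\cdot\frac32=\frac M2$. The case where the close pair is $\{y,z\}$ is symmetric.

Suppose now that $\delta(\kappa) \ge 2$. Then $\bar\kappa=\bar x\bar y\bar z$ consists of three distinct vectors, and
each of its distances is one less than the corresponding distance in $\kappa$. Hence $w(\bar\kappa)=-2w(\kappa)$.
The permutation $D_0(R\sigma)$ covers $\kappa$ if and only if $R\sigma$ covers $\bar\kappa$, that is, if and only if
$\sigma$ covers $R^2\bar\kappa$. Likewise, $D_1(R^2\sigma)$ covers $\kappa$ if and only if $\sigma$ covers $R\bar\kappa$.
By the induction hypothesis and Lemma \ref{l:cancel}, the number of members of $A_m$ covering $\kappa$ is
$$
\frac M6\big(2-w(R\bar\kappa)-w(R^2\bar\kappa)\big)=\frac M6\big(2+w(\bar\kappa)\big)=\frac{2M}{6}\big(1-w(\kappa)\big)\;,
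$$
as claimed. \qed

For example, in the notation of Figure \ref{f:1} we have $w(024)=1/4$ and $w(042)=-1/2$. Accordingly, $A_3$ covers
$024$ once and $042$ twice.

\begin{lemma}\label{l:upper3}
$g(2^m,3) \le 2^{m-1}$ for all $m \ge 2$.
\end{lemma}
\Proof
Let $X=A_m \cup RA_m \cup R^2A_m$. By Lemmas \ref{l:main} and \ref{l:cancel}, the number of members of $X$ covering a
sequence $\kappa$ of three distinct vectors is
$$
\frac{2^m}{6}\big(3-w(\kappa)-w(R^2\kappa)-w(R\kappa)\big)=2^{m-1}\;.
$$
So $X$ is a $\PSCA(2^m,3)$ of multiplicity $2^{m-1}$. \qed

For $m=2$, the array $X$ is a union of three cosets of the Klein group, of the kind described in \cite{GW}.

Given any $n \ge 3$, choose $m$ with $2^{m-1}<n \le 2^m$. Then $g(n,3) \le g(2^m,3) \le 2^{m-1}<n$.
Together with Lemma \ref{l:lower3}, this proves Theorem \ref{t:1}.

The construction has a consequence for min-wise hashing. A multiset of permutations is {\em $k$-restricted min-wise
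independent} if, for every nonempty set $T$ of at most $k$ symbols, each element of $T$ comes first among $T$ in the same
number of permutations. For $k=3,4$, such a family has size $\Omega(n)$ \cite{norin}, and the constructions in
\cite{bargachev,TIT} exceed this by polylogarithmic factors. The passage from odd $k$ to $k+1$, used below, is due to
Bargachev \cite{bargachev}.

\begin{corollary}
For $k=3,4$, the smallest $k$-restricted min-wise independent multiset of permutations of $[n]$ has size $\Theta(n)$.
\end{corollary}
\Proof
Take a $\PSCA(n,3)$, say $X$, with $|X|<6n$, and add the reverses of its members. The result is still a $\PSCA(n,3)$,
so only sets $T$ of size four need to be checked. Suppose that $v \in T$ comes first among $T$ in a proportion $p$ of $X$.
By inclusion-exclusion, it comes last in a proportion $1-3\cdot\frac12+3\cdot\frac13-p=\frac12-p$ of $X$.
Hence it comes first in exactly one quarter of the enlarged multiset. \qed

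\section{$g(n,4)$}

We pass from strength three to strength four by a folding operation. Given $\sigma \in S_n$ and a coloring
$\chi:[n] \to {\mathbb F}_2$, let $\sigma^\chi$ be the permutation that lists the symbols of color $0$ in the order of
$\sigma$, and then the symbols of color $1$ in the reverse of that order. For a uniformly random coloring, this is
essentially the one-shelf shuffle analyzed by Diaconis, Fulman and Holmes \cite{DFH}. We will only need colorings that
are $3$-wise independent.

\begin{lemma}\label{l:fold}
If $4 \le n \le 2^m$, then $g(n,4) \le 2^{m-1}g(n,3)$.
\end{lemma}
\Proof
Identify $[n]$ with a subset of $V_m$, and let $H$ consist of the $2^{m+1}$ affine functions from $V_m$ to ${\mathbb F}_2$.
Any three distinct points of $V_m$ are affinely independent, so each of their eight colorings is induced by exactly
$|H|/8$ members of $H$. Let $X$ be a $\PSCA(n,3)$ of multiplicity $\lambda=g(n,3)$ and consider the multiset
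$$
Y=\{\sigma^\chi\,:\,\sigma \in X,\ \chi \in H\}\;.
$$

Fix $abcd \in S_{n,4}$ and let $T=\{a,b,c,d\}$. Suppose that $\sigma$ lists $T$ in the order $t_1t_2t_3t_4$.
For $i=1,2,3$, the permutation $\sigma^\chi$ places $t_i$ before all of $t_{i+1},\ldots,t_4$ if $\chi(t_i)=0$, and after all
of them if $\chi(t_i)=1$. The order of $T$ in $\sigma^\chi$ is thus determined by the colors of $t_1,t_2,t_3$, and the eight
colorings give eight distinct orders. The order $abcd$ is one of them if and only if $t_1$ is an end of $abcd$ and $t_2$ is
an end of what remains after deleting $t_1$. This means that
\begin{equation}\label{e:good}
t_1t_2 \in \{ab,\ ad,\ da,\ dc\}\;.
\end{equation}
So each $\sigma \in X$ satisfying (\ref{e:good}) yields $|H|/8=2^{m-2}$ members of $Y$ covering $abcd$, and every other
$\sigma \in X$ yields none.

For distinct $u,v \in T$, let $N(v)$ count the members of $X$ with $t_1=v$, and let $N(uv)$ count those with $t_1t_2=uv$.
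The symbol $v$ comes first in the triple $T \setminus \{u\}$ if and only if $t_1=v$ or $t_1t_2=uv$. As $X$ has strength three,
this happens $2\lambda$ times. Thus $N(uv)=2\lambda-N(v)$. Each element of $T$ is the second symbol of exactly one pair in
(\ref{e:good}), so the number of members of $X$ satisfying (\ref{e:good}) is
$$
8\lambda-\big(N(b)+N(d)+N(a)+N(c)\big)=8\lambda-|X|=2\lambda\;.
$$
Hence $Y$ covers $abcd$ exactly $2^{m-1}\lambda$ times. \qed

If $n \ge 4$ and $2^{m-1}<n \le 2^m$, then Lemmas \ref{l:upper3} and \ref{l:fold} give $g(n,4) \le 4^{m-1}$. This is less than
$n^2$, and equals $n^2/4$ when $n=2^m$. Theorem \ref{t:2} follows.

\section{Signed arrays}

It remains to prove the upper bound of Theorem \ref{t:3}. Let $h=\lfloor k/2 \rfloor$. For an $h$-subset $S$ of $[n]$, cut the
list $1,2,\ldots,n$ immediately before and immediately after each element of $S$. This produces at most $2h+1$ intervals, which
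we call the {\em pieces} of $S$. A coloring of $[n]$ is {\em simple} if, for some $h$-subset $S$, it is constant on each piece
of $S$. We first construct a signed orthogonal array from simple colorings.

\begin{lemma}\label{l:oa}
For every $q \ge 1$ there is a rational weight function $\nu$ on the simple colorings $[n] \to {\mathbb Z}_q$ such that, for any $k$
symbols and any prescribed colors for them, the colorings obeying the prescription have total weight $q^{-k}$.
\end{lemma}
\Proof
Let $\zeta=e^{2\pi i/q}$. For a weight function $\nu$ on ${\mathbb Z}_q^n$ and for $a \in {\mathbb Z}_q^n$, write
$\hat\nu(a)=\sum_\chi \nu(\chi)\zeta^{a\cdot\chi}$. By Fourier inversion on the $k$ given coordinates, it suffices to arrange that
$\hat\nu(0)=1$ and that $\hat\nu(a)=0$ for every $a \ne 0$ with at most $k$ nonzero entries.

For $0 \le t \le n$, let $z_t(a)=1$ if $a_1+\cdots+a_t=0$ in ${\mathbb Z}_q$, and $z_t(a)=0$ otherwise. In particular, $z_0(a)=1$.
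For $T \subseteq \{0,\ldots,n\}$, let $\nu_T$ be the uniform probability distribution on the colorings that satisfy
$\chi(t)=\chi(t+1)$ for all $t \in [n-1] \setminus T$. These are the colorings that are constant on each interval obtained by cutting
after the elements of $T$. So $\hat\nu_T(a)$ is $1$ if $a$ sums to zero on each of these intervals, and is $0$ otherwise. Equivalently,
\begin{equation}\label{e:fourier}
\hat\nu_T(a)=z_n(a)\prod_{t \in T}z_t(a)\;.
\end{equation}

The number of times that the partial sums of $a$ leave zero is
$$
r(a)=\sum_{t=1}^n z_{t-1}(a)\big(1-z_t(a)\big)\;.
$$
Clearly $r(0)=0$. Suppose that $a \ne 0$ has at most $k$ nonzero entries and that $z_n(a)=1$. The partial sums then leave zero at least
once, and return to zero as many times as they leave it. The departures and returns occur at distinct nonzero entries of $a$, so
$2r(a) \le k$. Hence $1 \le r(a) \le h$. It follows that, on vectors with at most $k$ nonzero entries, the function
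$$
F(a)=z_n(a)\prod_{j=1}^h\Big(1-\frac{r(a)}{j}\Big)
$$
equals $1$ at $a=0$ and vanishes elsewhere.

Expand the product over $j$ as a polynomial in $z_0,\ldots,z_n$, using $z_t^2=z_t$. This gives
$F=z_n\sum_T\alpha_T\prod_{t \in T}z_t$ with rational coefficients $\alpha_T$. Since the product has $h$ factors, every $T$ with
$\alpha_T \ne 0$ is contained in $\bigcup_{t \in S}\{t-1,t\}$ for some $h$-subset $S$ of $[n]$. For such $T$, the distribution $\nu_T$
is supported on simple colorings. By (\ref{e:fourier}), the weight function $\nu=\sum_T\alpha_T\nu_T$ satisfies $\hat\nu=F$, as required. \qed

We turn colorings into permutations by sorting. The count used below is the one behind the riffle shuffle formula of Bayer and
Diaconis \cite{BD}.

\begin{lemma}\label{l:uppers}
$s(n,k) \le (2h+1)!\binom nh$.
\end{lemma}
\Proof
Let $P$ be the set of permutations obtained by choosing an $h$-subset of $[n]$ and concatenating its pieces in some order, each piece
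being increasing. Then $|P| \le (2h+1)!\binom nh$.

Order the colors of ${\mathbb Z}_q$ as $0<1<\cdots<q-1$. Given a coloring $\chi$, list the symbols by increasing color, with symbols of equal
color in increasing order. If $\chi$ is simple, the resulting permutation is in $P$. For $\sigma \in P$, let $\mu_q(\sigma)$ be $q^k$ times
the total weight, in Lemma \ref{l:oa}, of the colorings that produce $\sigma$.

Let $\kappa=x_1 \cdots x_k \in S_{n,k}$, and let $d$ be the number of indices $i$ with $x_i>x_{i+1}$, so $0 \le d \le k-1$. The permutation
produced by $\chi$ covers $\kappa$ if and only if $\chi(x_1) \le \cdots \le \chi(x_k)$, with strict inequality at these $d$ indices.
Each coloring of $x_1,\ldots,x_k$ has weight $q^{-k}$, so $\mu_q$ covers $\kappa$ with total weight equal to the number of such chains of
colors, namely
$$
Q_d(q)=\binom{q+k-1-d}{k}=\frac{1}{k!}\prod_{i=0}^{k-1}(q-d+i)\;.
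$$
This is a polynomial of degree $k$ in $q$ with leading coefficient $1/k!$, so its $k$th finite difference is $1$. Also, $Q_d(0)=0$. Therefore
$$
\sum_{q=1}^k(-1)^{k-q}\binom kq Q_d(q)=1\;,
$$
whatever the value of $d$. Thus the rational weight function $\sum_{q=1}^k(-1)^{k-q}\binom kq\mu_q$ covers every $\kappa \in S_{n,k}$ with total
weight $1$. Clearing denominators gives a signed $\PSCA(n,k)$ supported on $P$. \qed

Lemmas \ref{l:lowers} and \ref{l:uppers} prove Theorem \ref{t:3}.

\section{Open problems}

By Theorems \ref{t:1} and \ref{t:2}, $g(n,k)=\Theta(n^{\lfloor k/2 \rfloor})$ for $k=3,4$, and by Theorem \ref{t:3} the signed analogue holds
for all $k \ge 3$. Is $g(n,k)=\Theta(n^{\lfloor k/2 \rfloor})$ also for $k \ge 5$? The first case to decide is whether $g(n,5)$ is quadratic.

The ratio $g(n,3)/n$ always lies between $1/4$ and $1$, and is at most $1/2$ along the powers of $2$. We do not know whether it converges,
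or whether its lower limit is $1/4$. The convergence of $g(n,4)/n^2$ is open as well.

\begin{thebibliography}{99}

\bibitem{bargachev}
V.~Bargachev.
\newblock On some properties of min-wise independent families and groups of permutations.
\newblock {\em Journal of Mathematical Sciences}, 134(5):2340--2345, 2006.

\bibitem{BD}
D.~Bayer and P.~Diaconis.
\newblock Trailing the dovetail shuffle to its lair.
\newblock {\em Annals of Applied Probability}, 2(2):294--313, 1992.

\bibitem{BCFM}
A.~Broder, M.~Charikar, A.~Frieze, and M.~Mitzenmacher.
\newblock Min-wise independent permutations.
\newblock {\em Journal of Computer and System Sciences}, 60(3):630--659, 2000.

\bibitem{DFH}
P.~Diaconis, J.~Fulman, and S.~Holmes.
\newblock Analysis of casino shelf shuffling machines.
\newblock {\em Annals of Applied Probability}, 23(4):1692--1720, 2013.

\bibitem{gentle}
A.~Gentle.
\newblock A polynomial construction of perfect sequence covering arrays.
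\newblock {\em Algebraic Combinatorics}, 6(5):1383--1394, 2023.

\bibitem{GW}
A.~Gentle and I.~Wanless.
\newblock On perfect sequence covering arrays.
\newblock {\em Annals of Combinatorics}, 27(3):539--563, 2023.

\bibitem{GJ}
J.~Graver and W.~Jurkat.
\newblock The module structure of integral designs.
\newblock {\em Journal of Combinatorial Theory, Series A}, 15(1):75--90, 1973.

\bibitem{HS}
N.~Harvey and A.~Sahami.
\newblock Explicit and near-optimal construction of $t$-rankwise independent permutations.
\newblock In {\em APPROX/RANDOM 2024}, volume 317 of {\em LIPIcs}, pages 67:1--67:12, 2024.

\bibitem{ITT}
T.~Itoh, Y.~Takei, and J.~Tarui.
\newblock On the sample size of $k$-restricted min-wise independent permutations and other $k$-wise distributions.
\newblock In {\em Proceedings of the 35th ACM Symposium on Theory of Computing}, pages 710--719, 2003.

\bibitem{iurlano}
E.~Iurlano.
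\newblock Growth of the perfect sequence covering array number.
\newblock {\em Designs, Codes and Cryptography}, 91(4):1487--1494, 2023.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled.
\newblock Probabilistic existence of regular combinatorial structures.
\newblock {\em Geometric and Functional Analysis}, 27(4):919--972, 2017.

\bibitem{NJL}
J.~Na, J.~Jedwab, and S.~Li.
\newblock A group-based structure for perfect sequence covering arrays.
\newblock {\em Designs, Codes and Cryptography}, 91(3):951--970, 2023.

\bibitem{norin}
S.~Norin.
\newblock A polynomial lower bound for the size of any $k$-min-wise independent set of permutations.
\newblock {\em Journal of Mathematical Sciences}, 118(2):4994--5000, 2003.

\bibitem{spencer}
J.~Spencer.
\newblock Minimal scrambling sets of simple orders.
\newblock {\em Acta Mathematica Hungarica}, 22(3-4):349--353, 1972.

\bibitem{TIT}
J.~Tarui, T.~Itoh, and Y.~Takei.
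\newblock A nearly linear size 4-min-wise independent permutation family by finite geometries.
\newblock In {\em RANDOM-APPROX 2003}, volume 2764 of {\em Lecture Notes in Computer Science}, pages 396--408, 2003.

\bibitem{yuster}
R.~Yuster.
\newblock Perfect sequence covering arrays.
\newblock {\em Designs, Codes and Cryptography}, 88(3):585--593, 2020.

\end{thebibliography}

\end{document}
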